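\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Analytic minimal foliations with prescribed leaves]{Real analytic minimal foliations with prescribed leaves on hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the possible lists of leaves of a real analytic minimal hyperbolic foliation of a closed $3$-manifold whose generic leaf is a plane. The non simply connected leaves must be countably many, with infinite total first Betti number, and we show that every such list of noncompact oriented surfaces is realized exactly. The ambient manifold can be the product of a circle with any closed oriented surface of genus at least two, or a suitable finite cover of any closed hyperbolic $3$-manifold. The proof rests on a Banach manifold of analytic foliations along which the holonomy of the leaves can be varied freely.
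\end{abstract}

\maketitle

\section{Introduction}

Cantwell and Conlon \cite{CC1} realized every open surface as a leaf of a $C^\infty$ foliation of a closed $3$-manifold. Their foliations are not minimal, and minimality changes the problem. A minimal foliation has a \emph{generic leaf}, that is, a residual set of mutually homeomorphic leaves \cite{CC2}. If the foliation is \emph{hyperbolic} (it has a leafwise metric of curvature $-1$) and the generic leaf is not a plane, then no leaf has an isolated planar end \cite{ADMV,AB}. Thus arbitrary surfaces can only appear when the generic leaf is a plane.

For laminations with totally disconnected transversal this case is well understood, thanks to \'Alvarez, Brum, Mart\'inez and Potrie.

\begin{thm}\cite{ABMP}\label{t:ABMP}
Any finite or countable sequence of noncompact oriented surfaces other than the plane is the list of non simply connected leaves of some minimal lamination by hyperbolic surfaces.
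\end{thm}

In codimension one, Gusm\~ao and Meni\~no Cot\'on \cite{GM1} showed that any countable family of noncompact oriented surfaces appears among the leaves of a minimal foliation of a Seifert manifold. These foliations are transversely Lipschitz and cannot be made $C^2$. In \cite{GM2} they treated non simply connected generic leaves, in class $C^\infty$ when the generic leaf has a Cantor set of ends and in the Lipschitz class when it is the Loch Ness monster. They point out there that their ambient manifolds are never hyperbolic, and they ask about real analytic examples, about a critical regularity, and about constraints on the coexistence of leaves. Neither construction prescribes all the leaves.

We settle these questions when the generic leaf is a plane. Manifolds and foliations will be oriented, and the regularity of a foliation is that of its transverse changes of coordinates. There are two constraints, both essentially known.

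\begin{prop}\label{p:constraint}
Let $S$ be the disjoint union of the non simply connected leaves of a real analytic minimal hyperbolic foliation of a closed $3$-manifold whose generic leaf is a plane. Then $S$ has countably many components and $H_1(S)$ has infinite rank.
\end{prop}

Our main result says that there are no others, even if the ambient manifold is fixed in advance in the following class.

\begin{defn}[Condition (L)]
A closed $3$-manifold $M$ satisfies \emph{Condition} (L) if it fibers over the circle with fiber $\Sigma$ of genus $g\geq2$, and either $M=\Sigma\times S^1$, or some homomorphism from $\pi_1(M)$ to a free group of rank at least $5$ is surjective on $\pi_1(\Sigma)$.
\end{defn}

\begin{thmA}\label{t:main}
Let $M$ satisfy Condition {\rm(L)}. Let $S$ be an oriented surface with countably many components, none of them compact or simply connected, such that $H_1(S)$ has infinite rank. Then $M$ has a real analytic minimal hyperbolic foliation whose non simply connected leaves are, one for one, homeomorphic to the components of $S$. All its other leaves are planes. Its tangent field can be taken arbitrarily close to that of the fibration.
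\end{thmA}

For instance, the leaves can be planes and cylinders only, or planes with exactly one exception, which is any given surface of infinite type. Combined with Agol's theorem \cite{Ag}, this gives the following.

\begin{thmA}\label{t:hyp}
Every closed hyperbolic $3$-manifold has a finite cover on which all the lists allowed by Proposition~\ref{p:constraint} are realized. In particular, any countable family of noncompact oriented surfaces appears among the leaves of a real analytic minimal foliation of that cover.
\end{thmA}

The Lipschitz case of \cite[Theorem 2]{GM2} also becomes analytic.

\begin{cor}\label{c:monster}
Any countable family of noncompact oriented surfaces without planar ends appears among the leaves of a real analytic minimal hyperbolic foliation of a closed $3$-manifold whose generic leaf is the Loch Ness monster.
\end{cor}

As in \cite{GM1,GM2}, we create the topology of the leaves one loop at a time, and a Baire argument removes unwanted loops. Arguments of the latter kind are known for generic pseudogroups of analytic germs \cite{MRR,RR}, and surface groups were embedded in the group of such germs in \cite{CCGS}. The difficulty here is to have analytic perturbations at all. There are no bump functions, there is no torus along which to reglue, and the relation of the surface group must hold along a whole circle. We solve this relation by the implicit function theorem, on complex domains arranged so that its linearization is invertible on the right modulo compact operators. A duality argument, together with a renormalization going back to Nakai \cite{Na}, then shows that the resulting manifold of foliations is large enough.

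The paper is organized as follows.
\begin{itemize}
\item Section~\ref{s:surfaces} proves Proposition~\ref{p:constraint} and decomposes $S$ into annuli and bands.
\item Section~\ref{s:space} builds a space of analytic foliations near the fibration.
\item Section~\ref{s:indep} shows that holonomy can be varied freely in this space.
\item Section~\ref{s:realize} proves Theorems~\ref{t:main} and~\ref{t:hyp} and Corollary~\ref{c:monster}.
\end{itemize}

\section{Admissible lists of surfaces}\label{s:surfaces}

We shall often use Novikov's theorem \cite{No}: the leaves of a minimal foliation of a closed $3$-manifold are $\pi_1$-injective. Hence an essential loop in a leaf stays essential when it is lifted to a nearby leaf.

\begin{proof}[Proof of Proposition~\ref{p:constraint}]
An essential loop with trivial holonomy would lift to a dense plane leaf, which is impossible. So every leaf in $S$ contains an isolated fixed point of one of countably many analytic holonomy maps, and there are countably many such leaves. By \cite[Remark 1.1]{ABMP}, if all the leaves of a minimal hyperbolic foliation of a closed $3$-manifold have finite type, then either none or infinitely many of them are non simply connected. A $C^2$ foliation by planes only exists on $T^3$ \cite{Ro}, where the leaves have polynomial growth. Hence $H_1(S)$ has infinite rank.
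\end{proof}

\begin{lemma}\label{l:bands}
A surface $S$ as in Theorem~\ref{t:main} is an increasing union of compact surfaces $\emptyset=K_0\subset K_1\subset\cdots$, where $K_{j+1}$ is obtained from $K_j$ by adding an outer collar and then either a disjoint annulus or a band joining two distinct boundary curves. Infinitely many annuli are used.
\end{lemma}

\begin{proof}
Each component is exhausted by adding collars and bands to a disk, and the first band produces an annulus. Up to a collar, adding a band with both feet on one boundary curve is the same as adding a disjoint annulus and joining it to that curve. Interleave these steps for the different components. Each remaining band lowers the number of boundary curves, so finitely many annuli would give $H_1(S)$ finite rank.
\end{proof}

Inserting extra collars, or introducing an annulus ahead of its turn, does not change the homeomorphism type of the union.

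\section{Analytic perturbations of a fibration}\label{s:space}

\subsection{Bases}
Write $M$ as the mapping torus of a diffeomorphism of $\Sigma$ which is the identity on a disk with center $o'$ and boundary point $o$. Let $F=\pi_1(\Sigma\setminus\{o'\},o)$, let $r\in F$ be the boundary of the disk and let $\psi$ be the induced automorphism of $F$. Then $\psi(r)=r$ and $\pi_1(M)=\pi_1(\Sigma)\rtimes\langle t\rangle$, with $t\gamma t^{-1}=\psi(\gamma)$.

A basis $(a_1,b_1,\dots,a_g,b_g)$ of $F$ is \emph{standard} if $r=c_g\cdots c_1$, where $c_i=b_i^{-1}a_i^{-1}b_ia_i$. The pairs $(a_i,b_i)$ are its \emph{handles}. We write
\[a=a_1,\qquad a^*=b_1,\qquad b=b_g,\qquad b^*=a_g .\]

We fix an epimorphism $\omega$ from $F$ to a free group $F_d$ with $\omega(r)=1$ and $\omega\psi=\omega$. If $M=\Sigma\times S^1$, take $\psi=\id$ and $d=2$, and let $\omega$ send $a^*,b^*$ to a basis and kill the other letters of some standard basis. Otherwise $\omega$ is given by Condition (L), with $d\geq 5$; we choose $t$ in the kernel, and the monodromy accordingly.

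Every element of $F$ defines a linear form on $V=\operatorname{Hom}(F_d,\R)$. Fix $\eta_0\in V$ on which none of the nonzero forms so obtained vanishes. A standard basis is \emph{good} if $\eta_0(a^*)<0$ and $\eta_0(b^*)<0$.

\begin{lemma}\label{l:chain}
There are good bases $B_0,\dots,B_m=\psi(B_0)$, with $m$ even, such that $B_{j-1}$ and $B_j$ share their first handle for $j$ odd and their last handle for $j$ even, and the letters $a^*,b^*$ of $B_0$ are independent forms on $V$.
\end{lemma}

\begin{proof}
Call a handle \emph{visible} if one of its letters is a nonzero form. We use two operations on standard bases. A handle can be moved, unchanged, to the first or last position, by conjugating the handles that it passes. A handle can also be changed by an automorphism of the group it generates which fixes its commutator; these automorphisms induce all of $SL(2,\Z)$ in homology.

At least two handles are visible and $\dim V\geq2$, so two letters in different handles are independent. The two operations then produce $B_0$. If $\psi=\id$, take $B_2=B_1=B_0$.

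Otherwise $d\geq5$, so every standard basis has at least three visible handles. The mapping class group of a surface with one boundary curve is generated by the Humphries twists \cite{FM}, each of which is supported in two consecutive handles. Hence $B_0$ and $\psi(B_0)$ are joined by a sequence of standard bases, each step changing only two consecutive handles. Some visible handle is untouched by a given step, so the step preserves the visible handle of lowest index or that of highest index. In each basis of the sequence, move these two handles to the first and last positions. Then make the basis good by the second operation, using a rule which depends only on the handle and its position and does nothing when nothing is needed. Consecutive bases now share their first or their last handle. Repeating some of them gives the alternation.
\end{proof}

The $2g$ positions in a basis will be called \emph{slots}. The slots of $a$ and $b$ are \emph{pinned}. A \emph{move} replaces a letter $s$ by $\hat s^{\pm1}s$ (left move) or, if its slot is not pinned, by $s\hat s^{\pm1}$ (right move). Here $\hat s$ is another letter, the \emph{multiplier}.

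\begin{lemma}\label{l:moves}
One can pass from $B_{j-1}$ to $B_j$ by moves which do not involve the shared handle.
\end{lemma}

\begin{proof}
The two bases differ by a mapping class supported away from the shared handle. So the other letters form two bases of the same free group, related by an automorphism of determinant $1$. This is a product of left and right Nielsen transvections \cite{Ge}. It remains to multiply a pinned letter $x$ on the right. If $y$ is an unpinned letter, then
\[(x,y)\to(x,yx^{-1})\to(y,yx^{-1})\to(y,x^{-1})\]
are moves. Multiply $x^{-1}$ on the left, and undo these three moves.
\end{proof}

Divide $\R/\Z$ into consecutive closed arcs $Z_1,\dots,Z_m$, called \emph{zones}, whose endpoints are called \emph{switches}. Place the moves from $B_{j-1}$ to $B_j$, in order, at distinct interior points of $Z_j$, called \emph{events}. This assigns a basis $B(x)$ to each $x\in\R$ which is not an event, with $B(x+1)=\psi(B(x))$. Fix $\delta>0$ such that switches and events are more than $20\delta$ apart.

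In an odd zone the slot of $a$ is called \emph{active}, and we set $\gamma_Z=a^{-1}a^*a$. In an even zone the slot of $b$ is active, and $\gamma_Z=b^{-1}b^*b$.

\subsection{The initial action}

\begin{lemma}\label{l:base}
There are $\varepsilon>0$ and analytic actions $\rho_0$ of $F_d$ on $\R/\Z$, whose generators are arbitrarily close to the identity on $|\Im z|\leq7\varepsilon$, with the following properties.
\begin{enumerate}
\item There is $\kappa>0$ such that, for each zone $Z$, the map $Q=\rho_0(\omega(\gamma_Z))$ satisfies $|\Im Q(z)|\leq(1-2\kappa)|\Im z|$ whenever $|\Im z|\leq\varepsilon$ and $\Re z$ is within $5\delta$ of $Z$.
\item The action is minimal, and some point is fixed by two elements whose germs are hyperbolic and do not commute.
\end{enumerate}
\end{lemma}

\begin{proof}
The forms $\gamma_{Z_1}$ and $\gamma_{Z_m}$ are independent, so $-\eta_0=\xi_1+\xi_m$ with $\xi_j(\gamma_{Z_j})=0$. Let $\beta_1,\beta_m$ be bump functions of integral $1$ supported near the centers of $Z_1,Z_m$. The loop $\eta_0+\beta_1\xi_1+\beta_m\xi_m$ in $V$ has mean zero, and is negative on $\gamma_Z$ within $5\delta$ of each zone $Z$. Approximate it by a trigonometric polynomial with the same properties and let $\eta:\R/\Z\to V$ be a primitive.

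Let $x_1,\dots,x_d$ be a basis of $F_d$. Choose the constant of integration so that $\eta(z)(x_1)>0$ for real $z$. Let $x_i$ act by the time $\theta$ map of the vector field $\eta(z)(x_i)\partial_z$. Then $\gamma\in F_d$ acts by $z+\theta\,\eta(z)(\gamma)+O(\theta^2)$. This gives (1), first choosing $\varepsilon$ and then $\theta$ small. For suitable $\theta$ the map $x_1$ is conjugate to an irrational rotation.

Finally, take two points of a dense $x_1$-orbit $O$. Perturb $x_2$ by a tiny trigonometric polynomial so that it sends both points into $O$, with generic $2$-jets there. Two elements of the form $x_1^ix_2x_1^j$ then fix a common point of $O$ and satisfy (2).
\end{proof}

We lift $\rho_0$ to $\R$ near the identity and regard it as an action of $F$. Only finitely many elements of $F$, on bounded intervals, will be used to define our foliations. We take $\rho_0$ so close to the trivial action that all of them are as close to the identity as needed.

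\subsection{The matching equations}
For a compact region $U$, let $A(U)$ be the Banach space of continuous functions on $U$ which are holomorphic in its interior. All our constructions commute with complex conjugation, and foliations will correspond to real points. We use two standard facts.
\begin{itemize}
\item The maps $f_1\circ f_2$ and $f_1^{-1}\circ f_2$ depend holomorphically on $(f_1,f_2)$ when $f_1$ is evaluated only on a compact subset of the interior of its domain (and is univalent near it, in the second case).
\item The Cauchy--Green transform $T$ solves $\bar\partial Tf=f$, and is compact from bounded to continuous functions, on bounded parts of $\mathbb C$ or $\mathbb C/\Z$.
\end{itemize}

Give each slot a continuous \emph{width} $w:\R/\Z\to[1,6]$ as follows. A slot has $w=1$ within $\delta$ of the zones where it is active, and $w\geq3$ at distance at least $2\delta$ from them. A slot which is never active has $w\geq 3$ everywhere. Within $2\delta$ of an event, the moved slot has $w=3$ and the multiplier has $w=6$.

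The letter in a slot will act by $q\circ p^{-1}$, where $q$ and $p$ are unknown functions and $p=\id$ for pinned slots. The function $q$ is cut at the left moves of the slot, and $p$ at its right moves. This means that between consecutive cuts $x<x'$ we have a separate unknown in
\[A(\{x-\delta\leq\Re z\leq x'+\delta,\ |\Im z|\leq\varepsilon w(\Re z)\}).\]
A function without cuts is defined on the whole region $|\Im z|\leq\varepsilon w(\Re z)$. All the data commute with $z\mapsto z+1$, so they form a point $u$ of an affine Banach space. At an event $x$ we impose, on $\Omega_x=\{|\Re z-x|\leq\delta,\ |\Im z|\leq3\varepsilon\}$, the \emph{matching equation}
\begin{equation}\label{e:match}
q^+=\hat s^{\pm1}\circ q^-\qquad\text{or}\qquad p^+=\hat s^{\mp1}\circ p^-,
\end{equation}
according to the move. The superscripts $-$ and $+$ denote the pieces before and after $x$. The differences of the two sides define a holomorphic map $\Phi$ with values in $\bigoplus_xA(\Omega_x)$, near the point where all the unknowns are the identity. Let $\cM=\Phi^{-1}(0)$.

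A \emph{smooth tangent vector} at a real point $u\in\cM$ is a $C^\infty$ solution of the linearized equations \eqref{e:match} on the real axis.

\begin{lemma}\label{l:M}
Near the identity, $d\Phi$ has a bounded right inverse, so $\cM$ is a Banach manifold. Every smooth tangent vector at $u$ is a $C^\infty$ limit of elements of $T_u\cM$, on the real intervals shortened by $\delta/2$ at each cut.
\end{lemma}

\begin{proof}
The first property is open, so we check it at the identity. There the component of $d\Phi(v)$ at $x$ is $v^+-v^-$ plus a term coming from the multiplier, which is compact by Montel's theorem. Let $\chi(\Re z)$ equal $1$ near the left side of $\Omega_x$ and $0$ near the right side. For $f\in A(\Omega_x)$ put
\[v^+=\chi f-T(f\bar\partial\chi),\qquad v^-=(\chi-1)f-T(f\bar\partial\chi),\]
extending the first terms by zero. These are holomorphic on their pieces and $v^+-v^-=f$. Their effect on the other equations is compact. So $d\Phi$ has a right inverse modulo compact operators. Its range is also dense: by Runge's theorem, $v^+$ can approximate $f$ on $\Omega_x$ and $0$ near the other events. Hence $d\Phi$ has a right inverse.

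Let $v$ be a smooth tangent vector. Near each event, approximate $v^-$ and the variation of the multiplier by polynomials in the $C^n$ norm of the real axis, and solve the linearized equation for $v^+$. The solution lies in $A(\Omega_x)$ and is analytic across both ends of the real segment, because \eqref{e:match} extends $q^-$ or $p^-$ there. After a slight dilation it is holomorphic near $\Omega_x$. Interpolate these local data with $v$ along the real axis. By Mergelyan's theorem applied to $n$-th derivatives, the result is approximated by polynomials (trigonometric ones if there is no cut), uniformly on the rectangles around the events and in $C^n$ on the real axis. We obtain a holomorphic vector which is $C^n$ close to $v$ and has small image under $d\Phi$. Correct it with the right inverse.
\end{proof}

For $u\in\cM$ and $\gamma\in F$, define $\rho_u(\gamma)$ near $x\in\R$ by writing $\gamma$ in the basis $B(x)$ and composing. By \eqref{e:match} the result is analytic across the events. Moreover $\rho_u(\psi\gamma)(x+1)=\rho_u(\gamma)(x)+1$.

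There is a point $u_0\in\cM$ near the identity with $\rho_{u_0}=\rho_0$. Indeed, first solve the equations for the functions $p$ with the multipliers given by $\rho_0$. This is possible by the implicit function theorem, since for trivial multipliers the operator is $v\mapsto v^+-v^-$. Then put $q=\rho_0(s)\circ p$ for each letter $s$. From now on $u$ stays in a small neighborhood of $u_0$.

\subsection{The surface relation}
We want to impose $\rho_u(r)=\id$ on the annulus $\Omega=\{|\Im z|\leq\varepsilon\}/\Z$. Cover $\Omega$ by rectangles $\Omega_i$ of full height. Take one of length $8\delta$ centered at each switch. Cut the part of each zone at distance at least $3\delta$ from its ends into rectangles which overlap within $\delta/2$ of the events. On $\Omega_i$ put
\[E_i(u)=\begin{cases}\rho_u(r)-\id&\text{in an odd zone},\\ \id-\rho_u(r^{-1})&\text{in an even zone},\\ \rho_u(br)-\rho_u(b)&\text{at a switch}.\end{cases}\]

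In an odd zone $r=W(a^*)^{-1}a^{-1}a^*a$, where the word $W$ does not contain $a$. The first letter applied is $a$, and it is evaluated on $\Omega_i$ itself. Its second occurrence is evaluated at $Q(z)$, where $Q=\rho_u(\gamma_Z)$, hence strictly inside its domain by Lemma~\ref{l:base}(1). All the other slots have width at least $3$ here. The even zones are symmetric. At a switch $br=(b^*)^{-1}bb^*c_{g-1}\cdots c_1$, and the occurrence of $b$ in this word is evaluated near $\rho_0(b^{-1}b^*b)(z)$, again strictly inside. Therefore each $E_i:\cM\to A(\Omega_i)$ is holomorphic.

On each overlap $E_i=m_{ij}E_j$, where $m_{ij}$ is close to $1$ and holomorphic in $u$. At an event $m_{ij}=1$. Next to a switch, $m_{ij}$ is a divided difference of $\rho_u(b)$ on the odd side, and of $\rho_u(br)$ on the even side; these maps are holomorphic on a neighborhood of the overlap in question. Solving the Cousin problem for $\log m_{ij}$ by means of $T$, we write $m_{ij}=\mu_i/\mu_j$ with $\mu_i\in A(\Omega_i)$ nowhere zero and holomorphic in $u$. The functions $E_i/\mu_i$ glue to a holomorphic map
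\[R:\cM\to A(\Omega).\]
Let $\cZ$ be the set of real points of $R^{-1}(0)$. It is closed in our neighborhood, it contains $u_0$, and $\rho_u(r)=\id$ for $u\in\cZ$.

Fix $u\in\cZ$ and let $L=dR_u$. On the real axis, $Lv$ is the variation of $\rho_u(r)$ times a nowhere zero analytic function. If $\dot q$ is the variation of the active letter of a zone $Z$, then within $2\delta$ of $Z$ its contribution to $Lv$ has the form
\[c\,\dot q+\tilde c\,(\dot q\circ Q).\]
Here $c,\tilde c$ are continuous on this part of $\Omega$ and holomorphic inside, and $c$ has no zeros. Since $Q$ is uniformly close to its value at $u_0$ and is real on the real axis, we have there
\begin{equation}\label{e:contract}
|\Im Q(z)|\leq(1-\kappa)|\Im z|.
\end{equation}

\begin{lemma}\label{l:param}
Let $\beta(\Re z)$ be a smooth function supported within $\delta$ of a zone $Z$. There is a bounded operator $P_\beta:A(\Omega)\to T_u\cM$ such that $P_\beta f$ is the sum of $\beta f/c$, placed in the active slot, and a term $N_1f$, and
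\[LP_\beta f=\beta f+c_1\cdot(\beta f)\circ Q+N_2f .\]
Here $c_1$ is bounded, and $N_1,N_2$ are compact operators, with values in continuous functions, which depend only on the restriction of $f$ to the support of $\bar\partial\beta$. Consequently $L$ has a right inverse modulo compact operators.
\end{lemma}

\begin{proof}
The active slot has width $1$ on the support of $\beta$. So $\dot q=\beta f/c-T(f\bar\partial\beta/c)$ is holomorphic on all its pieces. Let $v^0$ have this component and no other. The events involving this slot are far from the support of $\beta$, so $d\Phi(v^0)$ only depends on the term containing $T$. Correct $v^0$ with the right inverse of Lemma~\ref{l:M} to get $P_\beta f$. The formula follows, since $L$ involves the values of the variations but not their derivatives. The term $(\beta f)\circ Q$ is compact by \eqref{e:contract} and Montel's theorem. Summing over a partition of unity gives the last assertion.
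\end{proof}

\subsection{The foliations}
Let $u\in\cZ$ and put $\rho_u(\gamma t^n)(x)=\rho_u(\gamma)(x+n)$. On any prescribed finite subset of $\pi_1(M)$ and bounded interval, this is well defined and multiplicative. Let $z:\widetilde M=\widetilde\Sigma\times\R\to\R$ be the height. Choose a smooth compactly supported $\chi\geq0$ with $\sum_{\gamma\in\pi_1(M)}\chi(\gamma y)=1$. For $y$ in a large compact set, let $H_u(y)$ be the solution $x$ of
\[\sum_{\gamma\in\pi_1(M)}\chi(\gamma y)\big(\rho_u(\gamma)(x)-z(\gamma y)\big)=0 .\]
Then $H_u$ is $C^1$ close to $z$, and $H_u(\gamma y)=\rho_u(\gamma)(H_u(y))$. Its level sets define a real analytic foliation $\FF_u$ of $M$, which is close to the fibration and depends continuously on $u$.

The vertical circles $\tau$ and $\tau'$ over $o$ and $o'$ are closed transversals. We parametrize both by $H_u$. The letters are the holonomies of the leafwise lifts, starting on $\tau$, of the corresponding loops in $\Sigma\setminus\{o'\}$. Every leafwise path with ends on $\tau$ and avoiding $\tau'$ is homotopic, in its leaf minus $\tau'$, to a concatenation of such lifts. So its holonomy is given by a \emph{word}, that is, a composition of letters and unit translations. There are countably many words. Each one depends analytically on $u$ and determines an element of $\pi_1(M)$.

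All the $\FF_u$ with $u$ near $u_0$ are minimal. Indeed, by Lemma~\ref{l:base}(2), finitely many words have derivative greater than $2$ on intervals covering $\tau$. So every interval can be expanded to a fixed length. Finitely many other words show that every leaf meets every interval of that length. Both facts persist near $u_0$.

\section{Independence of the holonomy}\label{s:indep}

\begin{defn}
A point $u\in\cZ$ is \emph{rich} if the holonomy group of some leaf of $\FF_u$ contains two hyperbolic germs which do not commute. A finite graph $G$ embedded in the leaves, with vertices on $\tau$, is \emph{free} if no component of its complement in those leaves is relatively compact in its leaf.
\end{defn}

The point $u_0$ is rich. For an edge $e$, let $o(e),t(e)\in\tau$ be its ends and $h_e^u$ the word giving its holonomy. The next result plays the role that bump functions play in \cite{GM2}.

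\begin{prop}\label{p:indep}
Let $u$ be rich and let $G$ be free. Then $\cZ$ is a Banach manifold near $u$. For every $n$, the map which sends $u'\in\cZ$ to the $n$-jets of the maps $h_e^{u'}$ at the points $o(e)$, for all the edges $e$, is a submersion at $u$.
\end{prop}

\begin{proof}
We may assume that $G$ avoids $\tau'$. We show that $R$ and the jets together form a submersion on $\cM$. By Lemma~\ref{l:param} the differential has a right inverse modulo compact operators, so it suffices to show that its range is dense. Suppose that
\begin{equation}\label{e:dual}
D(Lv)=\ell(v)\qquad\text{for all }v\in T_u\cM,
\end{equation}
where $D\in A(\Omega)^*$ and $\ell=\sum_e\ell_e$, each $\ell_e$ being a linear form in the variation of the jet of $h_e$. We must prove that $D$ and all the $\ell_e$ vanish.

\smallskip\noindent\emph{Step 1: $D$ is a distribution on $\R/\Z$.}
Let $k_\zeta(z)=\pi\cot\pi(\zeta-z)$ and $\varphi(\zeta)=D(k_\zeta)$, for $|\Im\zeta|>\varepsilon$. Let $\Re\zeta$ be close to a zone $Z$, and take $\beta=1$ near $Z$ in Lemma~\ref{l:param}. Put $v_\zeta=P_\beta k_\zeta$ and
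\[g_\zeta=Lv_\zeta-k_\zeta=(\beta-1)k_\zeta+c_1\cdot(\beta k_\zeta)\circ Q+N_2k_\zeta .\]
By \eqref{e:dual},
\begin{equation}\label{e:phi}
\varphi(\zeta)=\ell(v_\zeta)-D(g_\zeta).
\end{equation}
The terms $N_1k_\zeta$ and $N_2k_\zeta$ are holomorphic in $\zeta$ whatever its imaginary part, since $\zeta$ stays away from the support of $\bar\partial\beta$. Hence $\ell(v_\zeta)$ extends meromorphically, with finitely many poles, all of them real. Likewise, by analytic continuation in $\zeta$, the function $g_\zeta(z)$ is holomorphic in both variables except for a pole along $Q(z)=\zeta$. By \eqref{e:contract} it is holomorphic on the part of $\Omega$ where $|\Im z|<|\Im\zeta|/(1-\kappa)$.

Thus \eqref{e:phi}, applied to all the zones, extends $\varphi$ to $|\Im\zeta|>(1-\kappa)\varepsilon$. By Cauchy's formula, $D(f)=\frac1{2\pi i}\oint f\varphi\,d\zeta$ over the boundary of a strip. So $D$ extends to the functions holomorphic on any strip wider than $|\Im z|\leq(1-\kappa)\varepsilon$. Repeating the argument extends $\varphi$ to all nonreal $\zeta$.

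For $|\Im\zeta|$ small, move the contour which computes $D(g_\zeta)$ out to height $\varepsilon/2$. It crosses one simple pole, at $Q^{-1}(\zeta)$, and we get
\[|\varphi(\zeta)|\leq C|\varphi(Q^{-1}(\zeta))|+C|\Im\zeta|^{-C},\qquad |\Im Q^{-1}(\zeta)|\geq|\Im\zeta|/(1-\kappa).\]
After $O(\log(1/|\Im\zeta|))$ iterations we reach a fixed height. Hence $\varphi$ grows at most polynomially in $1/|\Im\zeta|$. Its Fourier coefficients are, up to constants, the numbers $D(e^{2\pi ijz})$, so these grow at most polynomially. This proves Step 1.

By Lemma~\ref{l:M}, \eqref{e:dual} now holds for all smooth tangent vectors. Multiplying $D$ by a nowhere zero function, we may assume that it acts on vector fields on $\tau'$ and that $Lv$ is the variation of $\rho_u(r)$.

\smallskip\noindent\emph{Step 2: $D$ is almost invariant.}
Let $\sigma$ be an arc immersed in a leaf and meeting $\tau'$ only at its ends. Let $h_\sigma$ be its holonomy, and let $X$ be a smooth vector field on $\tau'$ supported very near the initial point. On a thin neighborhood of $\sigma$ minus its two ends, take a closed $1$-form dual to $\sigma$. Multiply it by $X$ in a flow box along $\sigma$, and push it forward to $M$. We obtain a leafwise closed $1$-form $\alpha$ on $M\setminus\tau'$ with values in the normal bundle.

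The periods of $\alpha$ along the letters define variations of the letters. They respect the moves, because $\alpha$ is closed. They come from a smooth tangent vector $v$: solve the linearized equations for the functions $p$ using cutoffs, and the variations of the functions $q$ are then determined. The variation of any word is the period of $\alpha$ along its path. Since $r$ encircles $\tau'$, we have $Lv=\pm(X-(h_\sigma)_*X)$, and so
\begin{equation}\label{e:dipole}
D\big(X-(h_\sigma)_*X\big)=\pm\ell(v).
\end{equation}
The right side depends only on the jets of $X$ at the finitely many plaques of the flow box which meet $G$. Therefore each holonomy germ of $\tau'$ preserves $D$ on a punctured neighborhood of its source.

\smallskip\noindent\emph{Step 3: $D$ has finite support.}
Take the two germs given by richness. After inverting it if necessary, the first one is $h_1(x)=\lambda x$, with $0<\lambda<1$, in a suitable analytic coordinate. Their commutator is $h(x)=x+\nu x^{l+1}+\cdots$, with $\nu\neq0$ and $l\geq1$. On a small interval $J=(0,x_0)$ the distribution $D$ is invariant under $h_1$ and $h$, hence under
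\[h_1^{-j}hh_1^j(x)=x+\nu\lambda^{lj}x^{l+1}+O(\lambda^{(l+1)j}),\]
where the error is meant in the $C^\infty$ sense. Letting $j\to\infty$, we see that $D|_J$ is invariant under the vector field $x^{l+1}\partial_x$. In the coordinate $y=x^{-l}$ this says that $D(f\partial_y)=C\int f\,dy$. The map $h_1$ is a nontrivial dilation in this coordinate, so $C=0$ and $D|_J=0$.

By Step 2, the set of accumulation points of the support of $D$ is closed and invariant under holonomy. It misses $J$, so it is empty by minimality.

\smallskip\noindent\emph{Step 4.}
Each component of the complement of $G$ in its leaves contains an end of a leaf. It is therefore dense in $M$, and contains infinitely many points of $\tau'$. Given an edge $e$, we can thus choose $\sigma$ crossing $e$ once, otherwise disjoint from $G$, and with its ends outside the support of $D$. For $X$ with small support, the left side of \eqref{e:dipole} vanishes. The jet of the period along $e$ is arbitrary, while the jets of the periods along the other edges are zero. Hence $\ell_e=0$.

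Now \eqref{e:dipole} shows that $D$ is invariant under holonomy. Its support is finite and invariant, so $D=0$.
\end{proof}

\section{Realizing the topologies}\label{s:realize}

The \emph{multiplier} of a loop in a leaf will now mean the derivative of its holonomy.

\begin{defn}
A \emph{configuration} consists of a point $u\in\cZ$, a compact surface $Y$ without disk components embedded in the leaves of $\FF_u$, a spine $G$ of $Y$ with vertices on $\tau$, and a distinguished component $P$ of $Y$, such that:
\begin{enumerate}
\item[(C1)] the product of the multipliers over a collection of oriented boundary curves of $Y$ is different from $1$, unless the collection is the boundary of a union of components of $Y$;
\item[(C2)] the holonomy of $P$ contains two hyperbolic germs which do not commute.
\end{enumerate}
We write $\cZ(G)$ for the set of $u'\in\cZ$ near $u$ with $h_e^{u'}(o(e))=t(e)$ for every edge $e$ of $G$.
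\end{defn}

For $u'\in\cZ(G)$, sliding $Y$ along the vertical direction embeds it in the leaves of $\FF_{u'}$, and (C1) and (C2) persist. Condition (C1) implies that $G$ is free. Indeed, the multipliers around a compact complementary region have product $1$, so this region and some components of $Y$ would form a closed leaf. By Proposition~\ref{p:indep}, $\cZ(G)$ is a Banach manifold, on which the derivatives of the maps $h_e$, up to any order, vary independently.

Conversely, if $G$ is free and (C2) holds, an arbitrarily small perturbation in $\cZ(G)$ achieves (C1), because the collections in question are nonzero in $H_1(Y)$. We shall perform this perturbation without further mention. In particular there is a configuration with $Y=P$ near $u_0$: take a compact subsurface containing the two loops of Lemma~\ref{l:base}(2) and fill in its compact complementary regions.

\begin{lemma}\label{l:generic}
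For a residual set of points of $\cZ(G)$, called \emph{generic}, the following hold.
\begin{enumerate}
\item[(a)] Each component of the complement of $Y$ in its leaves is an annulus adjacent to just one boundary curve. In particular, distinct components of $Y$ lie in distinct leaves.
\item[(b)] Every leaf disjoint from $Y$ is a plane, or a cylinder whose core has multiplier different from $1$.
\item[(c)] For every essential loop $\gamma$ in $G$, the holonomy of $\gamma$ minus the identity vanishes to finite order at its base vertex. This order is the least possible among all assignments to the edges of germs sending $o(e)$ to $t(e)$.
\item[(d)] Two given members of a basis of $\pi_1(P)$ have noncommuting holonomies and multiplicatively independent multipliers.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails at $u'$, some complementary region contains an arc with ends on $\partial Y$ which does not separate the region, or which separates two of its ends. This arc gives a new edge $e$ such that $G\cup e$ is free. By Proposition~\ref{p:indep}, $u'$ is a regular zero of the function $h_e(o(e))-t(e)$ on $\cZ(G)$. There are countably many such functions, so these points form a meager set.

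If (b) fails at $u'$, a leaf disjoint from $Y$ contains a free wedge of two circles, or a free circle of multiplier $1$, with vertex at some $x\in\tau$. By Proposition~\ref{p:indep}, $(u',x)$ is a regular zero of a map of the form
\[(w_1(x)-x,\ w_2(x)-x)\qquad\text{or}\qquad(w(x)-x,\ w'(x)-1),\]
where $w,w_1,w_2$ are words. These regular zeros form countably many submanifolds of codimension two in $\cZ(G)\times\R$. Their projections to $\cZ(G)$ are meager.

Where (b) holds, the holonomy of $\gamma$ is not the identity, since otherwise uncountably many leaves would contain an essential loop without holonomy. So the least possible order in (c) is finite. The corresponding Taylor coefficient is a nonzero rational function of the jets of the edges, and it is generically nonzero. Part (d) also follows from the independence of the jets.
\end{proof}

In the next two lemmas $h_1,h_2$ denote the holonomies of the loops in (d), inverted if necessary so that their multipliers $\lambda_1,\lambda_2$ are less than $1$. We use a coordinate on $\tau$ in which their base vertex is $0$. Let $\vartheta_i$ be the Koenigs coordinate of $h_i$, so that $\vartheta_i\circ h_i=\lambda_i\vartheta_i$ and $\vartheta_i'(0)=1$. For small $x_0>0$, the lifts of these loops starting in $J=(0,x_0)$ run just above $P$ and so avoid $Y$.

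\begin{lemma}[New annuli]\label{l:annulus}
At a generic point of $\cZ(G)$ there is a cylinder leaf disjoint from $Y$. Hence an annulus can be added to any configuration after an arbitrarily small perturbation.
\end{lemma}

\begin{proof}
Since $h_1$ and $h_2$ do not commute, $\vartheta_2/\vartheta_1$ is not constant, and we may assume that its derivative has no zeros in $J$. The numbers $\lambda_1^i\lambda_2^{-j}$ with $i,j>0$ are dense in $\R_+$. So there are points $x\in J$ arbitrarily near $0$ with $\vartheta_2(x)/\vartheta_1(x)=\lambda_1^i\lambda_2^{-j}$ for some $i,j$. Such a point is fixed by $h_2^{-j}h_1^i$, with multiplier
\[\frac{\vartheta_2(x)\,\vartheta_1'(x)}{\vartheta_1(x)\,\vartheta_2'(x)} .\]
This number is different from $1$ and tends to $1$ as $x\to0$. The corresponding loop avoids $Y$. If it lay in a leaf meeting $Y$, then by (a) its multiplier would be a power of that of a boundary curve. This is impossible for $x$ small. By (b) the loop lies in a cylinder. Add to $Y$ an essential annulus of this cylinder containing a point of $\tau$.
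\end{proof}

\begin{lemma}[New bands]\label{l:band}
Let $C_1,C_2$ be distinct boundary curves of $Y\setminus P$. After an arbitrarily small perturbation in $\cZ(G)$, a band joining $C_1$ to $C_2$ can be added to the configuration.
\end{lemma}

\begin{proof}
The complementary region adjacent to $C_i$ is noncompact, hence dense in $M$. So $C_i$ is joined to a point $y_i\in J$ by a leafwise path avoiding $Y$. These paths persist on a small connected neighborhood $U$ in $\cZ(G)$, with $y_i$ varying continuously. The function $\log\lambda_1/\log\lambda_2$ is not constant on $U$. Choose positive integers $n_1,n_2$ such that $\lambda_1^{n_1}-\lambda_2^{n_2}$ takes both signs on $U$. Since $h_i^n(y_i)$ is comparable to $\lambda_i^n$, the function
\[h_1^{jn_1}(y_1)-h_2^{jn_2}(y_2)\]
takes both signs on $U$ for $j$ large. At one of its zeros, $C_1$ and $C_2$ are joined by a leafwise path avoiding $Y$, and hence by an embedded arc. As $C_1\neq C_2$, this arc does not separate its complementary region. So a band along it can be added to $Y$, and an edge to $G$, keeping the graph free.
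\end{proof}

It remains to control the leaves that we have not constructed. Let $w$ be a word which is nontrivial in $\pi_1(M)$, and let $I$ be a compact interval in its domain. We say that a configuration \emph{settles} $(w,I)$ if the following holds for every $u'\in\cZ$ near $u$ satisfying the equations of the edges in $Y\setminus P$: all the fixed points of $w$ in $I$ lie on leaves which meet $Y\setminus P$.

\begin{lemma}\label{l:settle}
Any configuration can be made to settle $(w,I)$ by arbitrarily small perturbations, by adding collars and annuli, and by replacing $P$.
\end{lemma}

\begin{proof}
Take $u$ generic. By (a), (b) and (c), $w$ has finitely many fixed points in $I$. Suppose that one of them, $x$, lies on the leaf of a component $Y_0$ of $Y$. By (a), near $x$ the word $w$ is conjugate, by the holonomy of a path, to the holonomy of a loop $\gamma$ in $G\cap Y_0$. This conjugacy persists for nearby $u'$ satisfying the equations of the edges in $Y_0$. By (c) the multiplicity of the fixed point of $\gamma$ cannot drop. So $w$ keeps exactly one fixed point near $x$, and it stays on the leaf of $Y_0$.

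The other fixed points are simple and lie on cylinders. Add to $Y$ an annulus in each of these cylinders; the same conclusion then applies to them. If no fixed point lies on the leaf of $P$, we are done.

Otherwise, add collars so that the loops described by $w$ at its fixed points in $I$ lie in the interior of $Y$. Use Lemmas~\ref{l:annulus} and~\ref{l:band} to add two more annuli and join them into a pair of pants $P'$. It is disjoint from those loops. By independence of the jets, we can arrange that $P'$ satisfies (C2). We can also arrange that no multiplier of $w$ at a fixed point in $I$ is a nonzero power of the multiplier of a boundary curve of $P'$.

Now delete $P$, make $P'$ the distinguished component, and pass to a very close generic point for the new graph. The loops of $w$ are still disjoint from $P'$, and the condition on multipliers still holds. By (a), none of these loops lies on the leaf of $P'$. We conclude by the first part of the proof.
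\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:main}]
List the pairs $(w,I)$, where $w$ is a word which is nontrivial in $\pi_1(M)$ and $I$ is a compact interval with rational ends, so that each pair appears infinitely often. Starting from a configuration with $Y=P$, we construct configurations $(u_n,Y_n,G_n,P_n)$. The surface $Y_n\setminus P_n$ will be the image of a stage of the exhaustion of Lemma~\ref{l:bands}, with extra collars and with some annuli introduced early. Each embedding preserves orientation and extends the previous one, slid vertically. Stage $n$ has three parts.
\begin{enumerate}
\item Perform the next step of the exhaustion, using Lemma~\ref{l:annulus} or Lemma~\ref{l:band}. The feet of a band can be slid to any prescribed places on its two curves. Nothing is needed for an annulus which is already present.
\item If the interval of the $n$-th pair lies in the domain of its word, settle the pair by Lemma~\ref{l:settle}. Identify the annuli added to $Y\setminus P$ with the next unused annuli of the exhaustion. These never run out.
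\item Pass to a generic point. Using (a), add collars so that each component contains the leafwise balls of radius $n$ around its vertices, for a fixed metric on $M$.
\end{enumerate}

Then choose a closed neighborhood $U_n$ of $u_n$ in $\cZ$, of diameter less than $2^{-n}$ and contained in the interior of $U_{n-1}$. Take it so small that the following hold at all its points which satisfy the equations of the edges in $Y_n\setminus P_n$: this surface remains embedded, it contains the balls of radius $n-1$, and the conclusion of (2) holds. All later perturbations are made in the interior of $U_n$.

The points $u_n$ converge to some $u\in\cZ$. It lies in every $U_n$ and satisfies the equations of the edges in every $Y_n\setminus P_n$. The foliation $\FF_u$ is real analytic and minimal. The embeddings, slid into its leaves, are compatible and define an injective leafwise immersion of $S$. By (3), each component of $S$ is mapped homeomorphically onto a whole leaf.

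Any non simply connected leaf of $\FF_u$ contains a fixed point of a word $w$ which is nontrivial in $\pi_1(M)$. Choose a rational interval $I$ around this point in the domain of $w$. For large $n$, $I$ also lies in the domain of $w$ at the points of $U_n$. So $(w,I)$ was settled at some stage, and the leaf is in the image of $S$. All the remaining leaves are therefore planes.

Finally, $\FF_u$ has nontrivial holonomy, since its essential loops cannot lift to the dense plane leaves. Being minimal, it has no transverse invariant measure, and so it is hyperbolic by Candel's theorem \cite{Ca}. Its tangent field is as close as we wish to that of the fibration, by the choice of $\rho_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:hyp}]
By \cite{Ag}, a closed hyperbolic $3$-manifold has a finite cover which fibers over the circle, and a finite cover whose fundamental group maps onto a nonabelian free group. Both properties pass to finite covers, and the rank of the free group can be made at least $5$. So some oriented finite cover has both. The image of the fiber group is a nontrivial finitely generated normal subgroup of the free group. It therefore has finite index, and rank at least $5$. The cover associated with its preimage satisfies Condition (L), and Theorem~\ref{t:main} applies. To realize a given countable family, discard its planes and add infinitely many cylinders.
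\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{c:monster}]
Realize the family by Theorem~\ref{t:hyp}. As in \cite{AB,GM2}, replace a foliated neighborhood $D^2\times S^1$ of a closed transversal by the product of $S^1$ and a one-holed torus. The holonomy pseudogroup does not change. Every leaf keeps its space of ends, and all the ends become nonplanar. By the classification of surfaces, the prescribed leaves keep their types and the planes become Loch Ness monsters.
\end{proof}

\section{Final Comments}

Proposition~\ref{p:constraint} and Theorem~\ref{t:main} show that there is no critical regularity for the coexistence of countably many surfaces. They also give the analytic, codimension one form of Theorem~\ref{t:ABMP}. The only difference is that finite lists of surfaces of finite type are excluded.

The two rows of \cite{GM2} in which the generic leaf has a Cantor set of ends need much less, if toroidal manifolds are allowed. With blocks cut out of linear foliations of $T^3$, the only nonanalytic ingredient there is the bump function used to adjust the gluing map. It can be replaced by a small multiple of $\prod_i\sin^2\pi(x-x_i)$, where the $x_i$ are the points already treated and the corrections are summable on a complex strip. This is Franklin's classical argument \cite{Fr}.

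Condition (L) is used only to obtain the initial action and the chain of bases. We do not know whether Theorem~\ref{t:main} holds on every $3$-manifold which fibers over the circle with fiber of genus at least two. We also do not know whether a real analytic minimal foliation whose generic leaf has genus can have uncountably many topological types of leaves. The question raised in \cite{GM2} about the Jacob's ladder is not addressed by our method.

\end{document}
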